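\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit-Periodic Operators with Positive Lyapunov Exponents]
{Limit-Periodic Schr\"odinger Operators with Positive Lyapunov Exponents:
A Short Proof of the Damanik--Gan Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider discrete Schr\"odinger operators over a minimal translation of a
Cantor group. Damanik and Gan, extending work of Avila, found a dense set of
sampling functions for which, at every non-zero coupling, the Lyapunov exponent
is positive and continuous and the spectrum is purely singular continuous and of
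Hausdorff dimension zero. We give a short proof of this theorem. The potentials
are series of sparse spikes and slowly varying tent functions, and the Lyapunov
exponent is controlled by counting eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with limit-periodic Schr\"odinger operators whose
Lyapunov exponent is positive at all energies although their spectrum is very
thin. The first such operators were found by Avila \cite{a}, whose examples have
spectrum of zero Lebesgue measure. Damanik and Gan \cite{dg} refined his
construction to obtain zero Hausdorff dimension (see also \cite[Remark~1.1]{a})
and purely singular continuous spectral measures. The survey \cite{df} describes
the place of these results in the limit-periodic theory.

The Lyapunov exponent of a periodic operator vanishes on its spectrum, so
positivity cannot be inherited from periodic approximants. Avila therefore
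averages the exponent over a finite family of periodic potentials and alternates
between two steps. The first makes the average positive. The second shrinks the
family drastically while nearly preserving the average. The second step is the
difficult one. In \cite{a,dg} it requires following the expanded and contracted
directions of long matrix products and discarding the parameters for which
cancellations occur. Later constructions of thin spectra, such as
\cite{dfl,dfw}, do without this analysis, but they do not produce a positive
exponent in the limit. Our purpose is to prove the full theorem of \cite{dg}
without it.

We turn to the precise setting.

\begin{definition}
A Cantor group is a compact Abelian topological group $\Omega$ that is infinite
and totally disconnected. A translation $T\omega=\omega_1\cdot\omega$ of $\Omega$
is minimal if each of its orbits is dense.
\end{definition}

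Fix such a pair $(\Omega,T)$. For $f\in C(\Omega,\R)$ and $\omega\in\Omega$,
define an operator in $\ell^2(\Z)$ by
\[
[H^\omega_f\psi](n)=\psi(n+1)+\psi(n-1)+f(T^n\omega)\psi(n).
\]
By minimality, its spectrum $\Sigma(f)$ does not depend on $\omega$. The transfer
matrices at energy $E\in\R$ are
\[
A^{(E,f)}_n(\omega)=S_{n-1}\cdots S_0,\qquad
S_i=\begin{pmatrix}E-f(T^i\omega)&-1\\1&0\end{pmatrix},
\]
and, with $\mu$ the normalized Haar measure, the Lyapunov exponent is
\[
L(E,f)=\lim_{n\to\infty}\frac1n\int_\Omega
\log\|A^{(E,f)}_n(\omega)\|\,d\mu(\omega)\ge 0 .
\]

\begin{theorem}[Damanik--Gan \cite{dg}]\label{t.main}
Let $T$ be a minimal translation of a Cantor group $\Omega$. For all $f$ in a
dense subset of $C(\Omega,\R)$ and all real $\lambda\ne0$,
\begin{itemize}
\item[(i)] $E\mapsto L(E,\lambda f)$ is continuous and strictly positive on $\R$;
\item[(ii)] $\Sigma(\lambda f)$ has Hausdorff dimension zero;
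\item[(iii)] for every $\omega\in\Omega$, the spectrum of $H^\omega_{\lambda f}$
is purely singular continuous.
\end{itemize}
\end{theorem}

Along the orbit of the identity, our sampling functions take the form
\[
f(n)=f_0(n)+\sum_{k\ge1}\e_k
\Big(\mathbf 1_{q_k\Z}(n)+2\operatorname{dist}(n/p_k,\Z)\Big),
\qquad \e_{k+1}=\e_k\,p_k^{-k},
\]
where $f_0$ is periodic and the integers $q_1\mid p_1\mid q_2\mid p_2\mid\cdots$
grow rapidly. We average the Lyapunov exponent only over an interval of energies.
A spike opens gaps, which makes the average over every interval of length $\e$
positive. A tent of height $\e$ and period $p$ then averages the integrated
density of states over such intervals, with an error $O(p^{-1/2})$. By the
Thouless formula, passing to intervals of a much smaller length $\delta$ costs
only a factor $\log(1/\delta)$ in this error, so we can afford $\delta=\e p^{-k}$.
This yields (i). It also yields (ii), because an interval on which the average is
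positive cannot lie in a band. Finally, (iii) follows from Gordon's lemma because
the tent varies slowly.

Several ingredients come from earlier work. The alternation of two steps is
Avila's, and Lemma~\ref{l.spike} is a shortened form of his argument for
\cite[Lemma~3.1]{a}. Gordon's lemma is used for the same purpose as in \cite{dg}.
Closest to our treatment of the second step is the paper \cite{ad} of Avila and
Damanik. They realize an average over energy shifts as an average in space,
follow a smoothed density of states through an iteration, and apply the Thouless
formula. They choose the new smoothing scale before the new spatial scale, and
their spectra are finite unions of intervals. What we add is a quantitative
estimate that allows the smoothing scale to be an arbitrarily high negative power
of the period, for a perturbation that also meets Gordon's condition. For slowly
oscillating potentials, the computation of the Lyapunov exponent from an averaged
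density of states appears in Simon and Zhu \cite{sz}.

No result of these papers is assumed below. The spectral theory we quote consists
of textbook facts about periodic operators and the integrated density of states,
all stated in Section~\ref{s.prelim}.

\section{Preliminaries}\label{s.prelim}

Let $e$ be the identity of $\Omega$. We abbreviate $f(n)=f(T^ne)$ and
$A_n^{(E,f)}=A_n^{(E,f)}(e)$. Since the orbit of $e$ is dense,
$\|f\|_\infty=\sup_n|f(n)|$.

\subsection{Cantor Groups and Periodic Sampling Functions}

Call $p$ \emph{admissible} if $\Omega$ has an open subgroup of index $p$, and for
such $p$ let
\[
P_p=\{g\in C(\Omega,\R): g\circ T^p=g\}.
\]
By minimality, the quotient by an open subgroup of index $p$ is cyclic and
generated by the class of $\omega_1$. Hence every function on this quotient
belongs to $P_p$, and every $p$-periodic real sequence is of the form
$n\mapsto g(n)$ for a unique $g\in P_p$.

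In a compact totally disconnected group, the open subgroups form a neighborhood
base at the identity \cite[Theorem~7.7]{hr}. By uniform continuity,
$\bigcup_pP_p$ is therefore dense in $C(\Omega,\R)$. Since $\Omega$ is infinite,
it also follows that each admissible integer has arbitrarily large admissible
multiples.

Let $\varphi(x)=2\operatorname{dist}(x,\Z)$. For admissible $p$, we define the
\emph{spike} $\chi_p\in P_p$ and the \emph{tent} $\varphi_p\in P_p$ by
\[
\chi_p(n)=\mathbf 1_{p\Z}(n),\qquad \varphi_p(n)=\varphi(n/p).
\]
Note that $\varphi$ is $2$-Lipschitz and that its values over one period are
uniformly distributed in $[0,1]$.

\subsection{Periodic Schr\"odinger Operators}

For $g\in P_p$, Floquet theory gives the following; see \cite[Chapter~7]{t} or
\cite[Section~2]{df}.
\begin{itemize}
\item[(F1)] $pL(E,g)$ is the logarithm of the spectral radius of $A_p^{(E,g)}$,
and it vanishes exactly on $\Sigma(g)$. In particular, $L(E,\lambda g)$ is
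continuous in $(E,\lambda)$.
\item[(F2)] $\Sigma(g)$ is the union of $p$ \emph{bands}, which are non-degenerate
compact intervals with disjoint interiors. If $E$ lies in two bands, then
$A_p^{(E,g)}=\pm I$.
\item[(F3)] The $j$-th band is the range, for $0\le\theta\le\pi/p$, of the $j$-th
eigenvalue of the operator
$[H_\theta\psi](n)=e^{i\theta}\psi(n+1)+e^{-i\theta}\psi(n-1)+g(n)\psi(n)$
in $\ell^2(\Z/p\Z)$.
\end{itemize}
As $\|H_\theta-H_{\theta'}\|\le2|\theta-\theta'|$, (F3) implies the familiar fact
that no band is longer than $2\pi/p$.

\subsection{The Integrated Density of States and the Thouless Formula}

For a bounded interval $J$, let $\nu_J(E,f)$ be the number of eigenvalues in
$(-\infty,E]$ of the restriction of $H^e_f$ to $\ell^2(J\cap\Z)$. For every
$f\in C(\Omega,\R)$ and $E\in\R$, the integrated density of states
\[
N(E,f)=\lim_{n\to\infty}\frac1n\,\nu_{[0,n)}(E,f)
\]
exists. It is the distribution function of a non-atomic probability measure
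supported in $\Sigma(f)\subset[-2-\|f\|_\infty,2+\|f\|_\infty]$, and the Thouless
formula
\begin{equation}\label{e.thouless}
L(E,f)=\int\log|E-x|\,dN(x,f)
\end{equation}
holds for every $E\in\R$; see \cite{as,cs} or \cite[Chapter~5]{t}.

For $\e\in\R$ of either sign, we introduce the averages
\[
N_\e(E,f)=\int_0^1N(E-\e t,f)\,dt,\qquad
L_\e(E,f)=\int_0^1L(E-\e t,f)\,dt .
\]
Thus $N_0=N$ and $L_0=L$. Replacing $E$ by $E-\e t$ has the same effect as
replacing $f$ by $f+\e t$. For $\e\neq0$, we have
\begin{equation}\label{e.lip}
0\le\frac{\partial}{\partial E}N_\e(E,f)
=\frac{N(E,f)-N(E-\e,f)}{\e}\le\frac1{|\e|}.
\end{equation}

To pass from $N_\e$ to $L_\e$, we use the usual estimate for a Hilbert transform.
For continuous $D:\R\to\R$, put
\[
\|D\|_*=\sup_{E\in\R}\int_0^\infty|D(E+r)-D(E-r)|\,\frac{dr}r .
\]

\begin{lemma}\label{l.hilbert}
{\rm (i)} For all $f,g\in C(\Omega,\R)$ and $\e,\delta,E\in\R$,
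\[
|L_\e(E,f)-L_\delta(E,g)|\le\|N_\e(\cdot,f)-N_\delta(\cdot,g)\|_* .
\]
{\rm (ii)} If $D$ is $K$-Lipschitz, vanishes outside $[-R,R]$, and obeys
$|D|\le\eta$, then
\[
\|D\|_*\le2Ka+2\eta\log(1/a)+2\eta R\qquad\text{for every }a\in(0,1].
\]
\end{lemma}

\begin{proof}
(i) Averaging \eqref{e.thouless} gives
$L_\e(E,f)=\int\log|E-x|\,dN_\e(x,f)$. This integral converges absolutely, since
the measure has compact support and $L_\e\ge0$. We insert the identity
$\log s=\int_0^\infty(\mathbf 1_{r>1}-\mathbf 1_{r>s})\,dr/r$, whose integrand
has constant sign for each $s$, and obtain from Fubini's theorem that
\[
L_\e(E,f)=\int_0^\infty
\big(\mathbf 1_{r>1}-N_\e(E+r,f)+N_\e(E-r,f)\big)\,\frac{dr}r .
\]
Now subtract the same formula for $L_\delta(E,g)$.

(ii) Bound $|D(E+r)-D(E-r)|$ by $2Kr$ for $r\le a$ and by $2\eta$ for
$a\le r\le1$. The range $r\ge1$ contributes at most $\int_\R|D|\le2\eta R$.
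\end{proof}

\section{Proof of the Theorem}

We need one lemma about spikes and one about tents.

\begin{lemma}\label{l.spike}
Let $g\in P_p$, let $q$ be an admissible multiple of $p$, and let
$|\e|>6\pi p/q$. Then $L_\e(E,g+\e\chi_q)>0$ for every $E\in\R$.
\end{lemma}

\begin{proof}
Let $h=g+\e\chi_q\in P_q$. If two bands of $\Sigma(h)$ meet at $E$, then by (F2),
\[
\pm I=A_q^{(E,h)}=\big(A_p^{(E,g)}\big)^{q/p}
\begin{pmatrix}1&0\\ \e&1\end{pmatrix}.
\]
Since $\e\neq0$, the matrix $A_p^{(E,g)}$ cannot be diagonalizable, so its trace
is $\pm2$. This trace is a polynomial of degree $p$ in $E$, and hence there are at
most $2p$ such energies. Each connected component of $\Sigma(h)$ thus consists of
at most $2p+1$ bands, and its length is at most $(2p+1)2\pi/q<|\e|$. Every
interval of length $|\e|$ therefore meets the open set $\R\setminus\Sigma(h)$, on
which $L(\cdot,h)$ is positive by (F1).
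\end{proof}

\begin{lemma}\label{l.tent}
Let $g\in P_q$, let $p\ge q^2$ be admissible, and let $\e\neq0$. If
$h\in C(\Omega,\R)$ satisfies $\|h-g-\e\varphi_p\|_\infty\le4|\e|/p$, then
\[
|N(E,h)-N_\e(E,g)|\le\frac{12}{\sqrt p}\qquad\text{for every }E\in\R.
\]
\end{lemma}

\begin{proof}
Choose a multiple $\ell$ of $q$ with $\sqrt p\le\ell\le2\sqrt p$, and let
$J_j=[j\ell,(j+1)\ell)$. Removing the coupling between two adjacent sites is a
perturbation of rank two. Hence, for every sampling function $u$,
\begin{equation}\label{e.rank}
\Big|\nu_{[0,m\ell)}(E,u)-\sum_{j=0}^{m-1}\nu_{J_j}(E,u)\Big|\le2m .
\end{equation}
For $u=g$, all terms of the sum are equal. Dividing by $m$ and letting
$m\to\infty$, we find that $|\nu_{J_j}(E,g)-\ell N(E,g)|\le2$ for all $j$ and $E$.

Put $\rho=8|\e|/\sqrt p$. For an integer $n\in J_j$ and a real number $x\in J_j$,
\[
|h(n)-g(n)-\e\varphi(x/p)|\le\frac{(4+2\ell)|\e|}p\le\rho .
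\]
By the min-max principle, we therefore have for every $x\in J_j$,
\[
\nu_{J_j}(E,h)\le\nu_{J_j}\big(E+\rho-\e\varphi(x/p),g\big)
\le\ell N\big(E+\rho-\e\varphi(x/p),g\big)+2 .
\]
Average this over $x\in J_j$, sum over $j$, and use \eqref{e.rank} with $u=h$:
\[
\frac{\nu_{[0,m\ell)}(E,h)}{m\ell}\le
\frac1{m\ell}\int_0^{m\ell}N\big(E+\rho-\e\varphi(x/p),g\big)\,dx+\frac4\ell .
\]
The integrand is periodic in $x$. Its mean is $N_\e(E+\rho,g)$, because the values
of $\varphi$ are uniformly distributed in $[0,1]$. Letting $m\to\infty$ and using
\eqref{e.lip}, we get
\[
N(E,h)\le N_\e(E+\rho,g)+\frac4\ell
\le N_\e(E,g)+\frac8{\sqrt p}+\frac4{\sqrt p}.
\]
The lower bound follows in the same way, with $-\rho$ in place of $\rho$.
\end{proof}

Eigenvalues will be excluded by the following version of a lemma of Gordon
\cite{g}. We include its standard proof.

\begin{lemma}[Gordon Lemma]\label{l.gordon}
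Let $f\in C(\Omega,\R)$. Suppose there are integers $q_k\to\infty$ such that
$C^{q_k}\|f\circ T^{q_k}-f\|_\infty\to0$ for every $C>0$. Then none of the
operators $H^\omega_f$, $\omega\in\Omega$, has an eigenvalue.
\end{lemma}

\begin{proof}
Let $H_f^\omega\psi=E\psi$ with $\psi\in\ell^2(\Z)$, and set
$v_n=(\psi(n),\psi(n-1))^t$, so that $v_{n+1}=S_nv_n$. For $q=q_k$, let $B_-$,
$B$, $B_+$ be the transfer matrices across $[-q,0)$, $[0,q)$, $[q,2q)$. With
$C=\sup_n\|S_n\|$, telescoping gives
$\|B_\pm-B\|\le qC^{q-1}\|f\circ T^q-f\|_\infty\to0$ as $k\to\infty$. Since the
matrices lie in $\mathrm{SL}(2,\R)$, also $\|B_-^{-1}-B^{-1}\|=\|B_--B\|\to0$.
Consequently, the three vectors
\[
Bv_0=v_q,\qquad B^2v_0=v_{2q}+(B-B_+)v_q,\qquad
B^{-1}v_0=v_{-q}+(B^{-1}-B_-^{-1})v_0
\]
tend to zero. With $\tau=\operatorname{Tr}B$, the Cayley--Hamilton theorem gives
$v_0=\tau Bv_0-B^2v_0$ and $\tau v_0=Bv_0+B^{-1}v_0$. Using the first identity
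when $|\tau|\le1$ and the second otherwise, we see that $\|v_0\|$ is at most the
sum of the norms of the three vectors. Hence $v_0=0$ and $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $p_0$ be admissible, $f_0\in P_{p_0}$, and $0<\e_1<1$. Since periodic sampling
functions are dense, it suffices to find $f$ with $\|f-f_0\|_\infty\le4\e_1$ that
satisfies (i)--(iii) for all $\lambda\neq0$. Put
\[
\Lambda_k=\{\lambda\in\R:1/k\le|\lambda|\le k\},\qquad
R_k=2+k(\|f_0\|_\infty+4),\qquad c_0=1 .
\]
For $k\ge1$, given $f_{k-1}\in P_{p_{k-1}}$, $\e_k>0$, and $c_{k-1}>0$, we carry
out two constructions.

\smallskip\noindent\textit{Construction 1.} Choose an admissible multiple $q_k$ of
$p_{k-1}$ with $q_k>6\pi kp_{k-1}/\e_k$, and let
\[
g_k=f_{k-1}+\e_k\chi_{q_k}\in P_{q_k}.
\]
By Lemma~\ref{l.spike}, $L_{\lambda\e_k}(E,\lambda g_k)$ is positive for
$(E,\lambda)\in\R\times\Lambda_k$. It is continuous in $(E,\lambda)$ by (F1), and
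by \eqref{e.thouless} it tends to infinity as $|E|\to\infty$, uniformly for
$\lambda$ in the compact set $\Lambda_k$. We may thus choose
$0<c_k\le c_{k-1}/2$ such that
\begin{equation}\label{e.positive}
L_{\lambda\e_k}(E,\lambda g_k)\ge c_k
\qquad\text{for all }E\in\R,\ \lambda\in\Lambda_k .
\end{equation}

\smallskip\noindent\textit{Construction 2.} Choose an admissible multiple $p_k$ of
$q_k$ so large that
\begin{equation}\label{e.choice}
p_k\ge2^{q_k^2}\qquad\text{and}\qquad
\frac{2k}{\e_kp_k}+\frac{24}{\sqrt{p_k}}\big((k+1)\log p_k+R_k\big)\le\frac{c_k}4,
\end{equation}
and let
\[
f_k=g_k+\e_k\varphi_{p_k}\in P_{p_k},\qquad\e_{k+1}=\e_k\,p_k^{-k}.
\]

\smallskip
This completes the recursion. Since $0\le f_k-f_{k-1}\le2\e_k$ and
$\e_{k+1}\le\e_k/2$, the $f_k$ converge uniformly to some $f\in C(\Omega,\R)$, and
\begin{equation}\label{e.tail}
0\le f-f_k\le4\e_{k+1}\qquad\text{for all }k\ge0 .
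\end{equation}
In particular, $\|f-f_0\|_\infty\le4\e_1$.

Fix $\lambda\ne0$. From now on, $k$ is any index large enough that
$\lambda\in\Lambda_k$. Write $M_k=N_{\lambda\e_k}(\cdot,\lambda g_k)$. Since
$\e_{k+1}\le\e_k/p_k$ and $p_k\ge q_k^2$, Lemma~\ref{l.tent}, applied with
$g=\lambda g_k$ and $\e=\lambda\e_k$, shows that
\begin{equation}\label{e.ball}
\|u-f_k\|_\infty\le4\e_{k+1}\quad\Longrightarrow\quad
\sup_{E\in\R}|N(E,\lambda u)-M_k(E)|\le\frac{12}{\sqrt{p_k}} .
\end{equation}
Let $h$ be either $f_k$ or $g_{k+1}$, and consider
$D=N_{\lambda\e_{k+1}}(\cdot,\lambda h)-M_k$. Averaging \eqref{e.ball} over
$u=h+t\e_{k+1}$, $0\le t\le1$, we get $|D|\le12/\sqrt{p_k}$. By \eqref{e.lip}, $D$
is Lipschitz with constant $k/\e_{k+1}=kp_k^k/\e_k$. Moreover, $D$ vanishes
outside $[-R_k,R_k]$, because $h+t\e_{k+1}$ and $g_k+t\e_k$ lie between $f_0$ and
$f_0+4$. Lemma~\ref{l.hilbert}(ii) with $a=p_k^{-k-1}$ and \eqref{e.choice} now
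give the main estimate,
\begin{equation}\label{e.main}
\|N_{\lambda\e_{k+1}}(\cdot,\lambda h)-M_k\|_*\le\frac{c_k}4
\qquad\text{for }h\in\{f_k,g_{k+1}\}.
\end{equation}

\begin{claim}\label{c.lyap}
$L(\cdot,\lambda f)$ is continuous and strictly positive.
\end{claim}

\begin{proof}
By \eqref{e.tail} and \eqref{e.ball}, $M_j\to N(\cdot,\lambda f)$ as
$j\to\infty$. Thus
\[
N(\cdot,\lambda f)-M_k=\sum_{j\ge k}(M_{j+1}-M_j)
\]
pointwise. By \eqref{e.main} with $h=g_{j+1}$, we have
$\|M_{j+1}-M_j\|_*\le c_j/4$. The triangle inequality and termwise integration
therefore give $\|N(\cdot,\lambda f)-M_k\|_*\le\sum_{j\ge k}c_j/4\le c_k/2$. By
Lemma~\ref{l.hilbert}(i),
\begin{equation}\label{e.uniform}
|L(E,\lambda f)-L_{\lambda\e_k}(E,\lambda g_k)|\le\frac{c_k}2
\qquad\text{for all }E\in\R .
\end{equation}
As $c_k\to0$, $L(\cdot,\lambda f)$ is a uniform limit of continuous functions. By
\eqref{e.positive}, it is bounded below by $c_k/2>0$.
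\end{proof}

\begin{claim}\label{c.dim}
$\Sigma(\lambda f)$ has Hausdorff dimension zero.
\end{claim}

\begin{proof}
By \eqref{e.main} with $h=f_k$, Lemma~\ref{l.hilbert}(i), and \eqref{e.positive},
we have $L_{\lambda\e_{k+1}}(E,\lambda f_k)>0$ for every $E$. Since
$L(\cdot,\lambda f_k)$ vanishes on the $p_k$ bands of $\Sigma(\lambda f_k)$, each
band is shorter than $|\lambda|\e_{k+1}$. Every point of $\Sigma(\lambda f)$ lies
within distance $\|\lambda f-\lambda f_k\|_\infty\le4|\lambda|\e_{k+1}$ of
$\Sigma(\lambda f_k)$. Hence $\Sigma(\lambda f)$ is covered by $p_k$ intervals of
length at most $9|\lambda|\e_{k+1}\le9|\lambda|p_k^{-k}$. For every $\alpha>0$, we
have $p_k(9|\lambda|p_k^{-k})^\alpha\to0$ as $k\to\infty$, so the
$\alpha$-dimensional Hausdorff measure of $\Sigma(\lambda f)$ is zero.
\end{proof}

\begin{claim}\label{c.sc}
$H^\omega_{\lambda f}$ has purely singular continuous spectrum for every
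$\omega\in\Omega$.
\end{claim}

\begin{proof}
Write $f=g_k+\e_k\varphi_{p_k}+(f-f_k)$. The first term is $q_k$-periodic,
$\varphi$ is $2$-Lipschitz, and the last term obeys \eqref{e.tail}. Thus
\[
\|f\circ T^{q_k}-f\|_\infty\le\frac{2\e_kq_k}{p_k}+4\e_{k+1}
\le\frac{6q_k}{p_k}\le6q_k2^{-q_k^2},
\]
and Lemma~\ref{l.gordon}, applied to $\lambda f$, excludes eigenvalues. There is
no absolutely continuous spectrum either, since $\Sigma(\lambda f)$ has Lebesgue
measure zero by Claim~\ref{c.dim}.
\end{proof}

The function $f$ does not depend on $\lambda$, so the three claims prove the
theorem.
\end{proof}

\begin{remark}
The bound \eqref{e.uniform} is uniform in $\lambda\in\Lambda_k$, so
$L(E,\lambda f)$ is jointly continuous on $\R\times(\R\setminus\{0\})$. The covers
in Claim~\ref{c.dim} show that the lower box-counting dimension of
$\Sigma(\lambda f)$ vanishes as well.
\end{remark}

\end{document}
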